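\documentclass[12pt,a4paper,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hs}[1]{\|#1\|_{\HS}}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Instability and Property (T)]{Instability and Property (T): a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker and Lubotzky proved that a group with Property (T) which is stable in permutations, or in the normalized Hilbert--Schmidt metric, has finitely many subgroups of finite index, and that it is finite if it is also sofic (resp.\ hyperlinear). We give a short proof of both statements, for the two metrics together, from the definition of Property (T) and basic linear algebra. It keeps their idea of deleting one point or one dimension, but needs no polar decomposition, no count of orbits on a product, and no appeal to Malcev's theorem.
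\end{abstract}

\maketitle

\section{Introduction}

Let $\calG=\{(G_n,d_n)\}_{n=1}^\infty$ stand for either of the following two families of groups with bi-invariant metrics.
\begin{enumerate}
\item The family $\calP$. Here $G_n=\Sym(n)$, and $d_n(\sigma,\tau)$ is the proportion of points of $\{1,\dots,n\}$ at which $\sigma$ and $\tau$ differ.
\item The family $\HS$. Here $G_n=\U(n)$ and $d_n(A,B)=\hs{A-B}$, where
\begin{equation}\label{eq:norm}
\hs{X}^2=\frac1n\sum_{x=1}^n|Xe_x|^2 ,
\end{equation}
$e_1,\dots,e_n$ is the standard basis of $\CC^n$, and $|\cdot|$ is Euclidean length.
\end{enumerate}
Fix a group $\Gamma$ and an epimorphism $\pi:\FF\to\Gamma$ from the free group on a nonempty finite set $S$. (Every discrete group with Property (T) is finitely generated \cite{BHV}.) A function from $S$ to a group is identified with the homomorphism it induces on $\FF$, and a homomorphism defined on $\Gamma$ is evaluated on $\FF$ through $\pi$. Our terminology is that of \cite{BL}.

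\begin{defn}
Functions $f_k:S\to G_{n_k}$, $k\ge1$, form a \emph{$\calG$-stability-challenge} if $d_{n_k}(f_k(w),1)\to0$ for all $w\in\Ker\pi$. Homomorphisms $\beta_k:\Gamma\to G_{n_k}$ form a \emph{solution} of it if $d_{n_k}(f_k(s),\beta_k(s))\to0$ for all $s\in S$. If all challenges have solutions, $\Gamma$ is \emph{$\calG$-stable}.
\end{defn}

\begin{defn}\label{def:approx}
The group $\Gamma$ is \emph{$\calG$-approximated} if there are functions $\varphi_k:\Gamma\to G_{n_k}$ with
\begin{align*}
\lim_k d_{n_k}\bigl(\varphi_k(\gamma\delta),\varphi_k(\gamma)\varphi_k(\delta)\bigr)&=0 &&\text{for all }\gamma,\delta\in\Gamma,\\
\limsup_k d_{n_k}\bigl(\varphi_k(\gamma),1\bigr)&>0 &&\text{for all }\gamma\ne1 .
\end{align*}
Such a group is called \emph{sofic} when $\calG=\calP$, and \emph{hyperlinear} when $\calG=\HS$.
\end{defn}

Hadwin and Shulman \cite{HS} asked whether $\SL_3(\ZZ)$ is $\HS$-stable. Becker and Lubotzky showed that it is not, by means of the next two theorems. The purpose of this note is to prove these theorems more simply.

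\begin{thm}[{\cite[Theorem 1.3]{BL}}]\label{thm:main}
Let $\Gamma$ be infinite with Property (T). If $\Gamma$ is sofic, it is not $\calP$-stable. If $\Gamma$ is hyperlinear, it is not $\HS$-stable.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{BL}}]\label{thm:subgroups}
If $\Gamma$ has Property (T) and is $\calP$-stable or $\HS$-stable, then its subgroups of finite index are finite in number.
\end{thm}

We obtain both from one statement.

\begin{thm}\label{thm:kernel}
If $\Gamma$ has Property (T) and is $\calG$-stable, then it has a normal subgroup $K$ of finite index on which all homomorphisms $\Gamma\to G_n$, $n\ge1$, are trivial.
\end{thm}

Granting Malcev's theorem that finitely generated linear groups are residually finite, this is a reformulation of Theorem \ref{thm:subgroups}. We prove it directly in Section \ref{sec:proof}, so Malcev's theorem is never used. Here is the deduction of the other two theorems; its second paragraph is the argument of Glebsky and Rivera \cite{GR}.

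\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:subgroups}]
Let $\Gamma$ and $K$ be as in Theorem \ref{thm:kernel}. If $\Lambda\le\Gamma$ has index $n$, the action on $\Gamma/\Lambda$ gives a homomorphism to $\Sym(n)$, which embeds in $G_n$. Thus $K\le\Lambda$. Only finitely many subgroups contain $K$, and Theorem \ref{thm:subgroups} follows.

Suppose now that $(\varphi_k)$ is as in Definition \ref{def:approx}, and put $f_k(s)=\varphi_k(\pi(s))$. Bi-invariance and induction on word length give
\[
d_{n_k}\bigl(f_k(w),\varphi_k(\pi(w))\bigr)\to0\qquad\text{for all }w\in\FF .
\]
So $(f_k)$ is a challenge, and a solution $(\beta_k)$ satisfies $d_{n_k}(\beta_k(\gamma),\varphi_k(\gamma))\to0$ for all $\gamma\in\Gamma$. For $\gamma\in K$ we have $\beta_k(\gamma)=1$, which forces $\gamma=1$. Hence $K$ is trivial and $\Gamma$ is finite. This is Theorem \ref{thm:main}.
\end{proof}

The underlying strategy is due to Becker and Lubotzky, who credit Ozawa with a proof for $\SL_3(\ZZ)$ and $\calP$. One deletes a point from a transitive action, or a dimension from an irreducible representation, and Property (T) turns a solution of the resulting challenge into an intertwiner that cannot exist. We simplify each of the three parts of their proof.

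\begin{enumerate}
\item \emph{The challenge.} In \cite[Lemmas 2.1, 2.2 and Proposition 2.3]{BL}, matrices are compressed to a hyperplane and repaired, by polar decomposition in the unitary case, and the errors are then estimated. We multiply by an element of $G_n$ that moves only a plane. We never leave the group, so there is nothing to repair.
\item \emph{The obstruction.} The longest step, \cite[Proposition 2.4(ii)]{BL}, splits a product of two $\Gamma$-sets into orbits, bounds their sizes by comparing stabilizers, computes the nearest intertwiner and estimates its distance. We keep only the comparison of stabilizers. The triangle inequality, applied to a single column of the intertwiner, replaces the rest.
\item \emph{Finiteness.} The unitary case of \cite{BL} also uses the finiteness of the set of irreducible representations of each dimension, a construction of representations along a chain of subgroups, and Malcev's theorem. The first of these follows here in one sentence from the obstruction itself, by the compactness argument indicated in \cite{BL}. A remark on tensor powers replaces the other two.
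\end{enumerate}

Later work has adapted the strategy to other questions. Becker, Lubotzky and Mosheiff \cite{BLM} strengthen the permutation case to non-testability, with an argument phrased through invariant random subgroups. For uniform stability, Becker and Chapman \cite{BC} invoke \cite[Proposition 2.4(ii)]{BL}, while Akhtiamov and Dogon \cite{AD} use compression, singular values and Jordan's theorem. Fournier-Facio, Gerasimova and Spaas \cite{FGS} treat local stability.

We state the obstruction as a rigidity property (Proposition \ref{prop:rigid}), and this property is not new. For representations it goes back to Wang \cite{Wang} and Wassermann \cite{Was}. For related statements about actions see Hjorth \cite{Hj}, Aaserud and Popa \cite{AP}, and Ioana \cite{Io}. Lemma \ref{lem:cut} is the familiar elimination step of the QR factorization, and our use of tensor powers is modelled on the classical Burnside--Brauer argument in character theory.

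Section \ref{sec:remarks} collects some by-products of the proof, including the versions for Properties $(\tau)$ and (T;FD).

\section{The proof of Theorem \ref{thm:kernel}}\label{sec:proof}

We view $\Sym(n)$ as the group of permutation matrices, so that $\hs{\sigma-\tau}^2=2d_n(\sigma,\tau)$. For $n\ge2$ we view $G_{n-1}$ as the stabilizer of $e_n$ in $G_n$, which multiplies Hilbert--Schmidt distances by $\sqrt{(n-1)/n}\in[1/\sqrt2,1]$. Neither convention affects whether a sequence of distances tends to zero.

For $f,g:S\to G_n$ put $D(f,g)=\max_{s\in S}\hs{f(s)-g(s)}$. If $w\in\FF$ has length $\ell(w)$, then changing one letter at a time and using bi-invariance gives
\begin{equation}\label{eq:word}
\hs{f(w)-g(w)}\le \ell(w)\,D(f,g).
\end{equation}

\begin{lem}\label{lem:cut}
For $n\ge2$ and $A\in G_n$ there is $A'\in G_{n-1}$ with $\hs{A'-A}\le3/\sqrt n$.
\end{lem}

\begin{proof}
Let $W=\spn\{Ae_n,e_n\}$. Choose $R\in G_n$ which sends $Ae_n$ to $e_n$ and is the identity on $W^\perp$. For $\calP$ this is a transposition or the identity. For $\HS$ it exists because $\U(W)$ is transitive on unit vectors. Then $A'=RA$ fixes $e_n$. The rank and the operator norm of $R-I$ are both at most $2$, so $\hs{A'-A}=\hs{R-I}\le\sqrt{8/n}$.
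\end{proof}

Call a homomorphism $\Gamma\to G_n$ \emph{simple} if it is a transitive action (for $\calP$) or an irreducible representation (for $\HS$). \emph{Isomorphism} means isomorphism of $\Gamma$-sets or of linear representations, respectively. Every homomorphism $\Gamma\to G_n$ is isomorphic to a direct sum of simple ones.

Property (T) says that there is $\kappa>0$ such that
\begin{equation}\label{eq:T}
\kappa\|\xi\|\le\max_{s\in S}\|s\cdot\xi-\xi\|
\end{equation}
for every vector $\xi$ in every unitary representation of $\Gamma$ without nonzero invariant vectors \cite[Chapter 1]{BHV}. Fix such a $\kappa$.

\begin{prop}\label{prop:rigid}
Let $\alpha,\beta:\Gamma\to G_n$ be homomorphisms with $D(\alpha,\beta)<\kappa/\sqrt2$. If $\alpha$ is simple, then $\beta$ is isomorphic to $\alpha$.
\end{prop}

\begin{proof}
The formula $\gamma\cdot X=\alpha(\gamma)X\beta(\gamma)^{-1}$ defines a unitary representation of $\Gamma$ on $(M_n(\CC),\hs{\cdot})$. Let $T$ be the orthogonal projection of $I$ onto the space of invariant vectors, so that $\alpha(\gamma)T=T\beta(\gamma)$ for all $\gamma$. Applying \eqref{eq:T} to $I-T$, in the orthogonal complement of that space, we get
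\[
\kappa\hs{I-T}\le\max_{s\in S}\hs{s\cdot I-I}=D(\alpha,\beta)<\kappa/\sqrt2 .
\]
By \eqref{eq:norm}, some column $v=Te_x$ satisfies $|e_x-v|<1/\sqrt2$.

Suppose $\calG=\HS$. The image of $T$ is $\alpha$-invariant and contains $v\ne0$, so it is all of $\CC^n$. Hence $T$ is an isomorphism.

Suppose $\calG=\calP$. If $\beta(\gamma)$ fixes $e_x$, then $\alpha(\gamma)$ fixes $v$, and so
\begin{equation}\label{eq:column}
|\alpha(\gamma)e_x-e_x|\le|\alpha(\gamma)(e_x-v)|+|v-e_x|=2|e_x-v| .
\end{equation}
This is less than $\sqrt2$, the distance between distinct basis vectors, so $\alpha(\gamma)$ fixes $e_x$. Thus $\Stab_\beta(x)\le\Stab_\alpha(x)$. The smaller group has index at most $n$ in $\Gamma$ and the larger has index $n$, so they are equal. Both actions are therefore isomorphic to the action on the $n$ cosets of this subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
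We first show that there are only finitely many simple homomorphisms up to isomorphism. Suppose instead that $\alpha_k:\Gamma\to G_{n_k}$, $k\ge1$, are simple and pairwise non-isomorphic. By Proposition \ref{prop:rigid}, those of any given degree $n$ form a $\kappa/\sqrt2$-separated subset of the compact space $(G_n^S,D)$, so there are finitely many of them. Hence $n_k\to\infty$, and we may assume that all $n_k\ge2$.

Lemma \ref{lem:cut} gives functions $f_k:S\to G_{n_k-1}$ with $D(f_k,\alpha_k)\to0$. By \eqref{eq:word} they form a challenge. Stability provides a solution $\beta_k:\Gamma\to G_{n_k-1}\le G_{n_k}$, and then $D(\alpha_k,\beta_k)\to0$. For large $k$, Proposition \ref{prop:rigid} shows that $\beta_k$ is simple as a homomorphism to $G_{n_k}$. This is absurd, because it fixes $e_{n_k}$.

Now let $\rho_1,\dots,\rho_r$ represent all the simple homomorphisms, and put $K=\bigcap_i\Ker\rho_i$. Every homomorphism $\Gamma\to G_n$ is isomorphic to a direct sum of copies of the $\rho_i$, so it is trivial on $K$. It remains to see that each $\rho_i$ has finite image, which is clear for $\calP$.

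For $\HS$, regard matrix entries as functions on $\Gamma$. The entries of $\rho_1,\dots,\rho_r$ span a finite-dimensional space, which contains the entries of every finite-dimensional unitary representation. If $u$ is an entry of $\rho_i$, then $u^m$ is an entry of $\rho_i^{\otimes m}$. Hence $u,u^2,u^3,\dots$ are linearly dependent, so all values of $u$ are roots of one nonzero polynomial. Each entry of $\rho_i$ thus takes finitely many values, and $\rho_i(\Gamma)$ is finite.
\end{proof}

\section{Remarks and a question}\label{sec:remarks}

\subsection{Properties $(\tau)$ and (T;FD)}

Inequality \eqref{eq:T} was applied only to a subrepresentation of $M_n(\CC)$. This is finite-dimensional, and for $\calG=\calP$ it has finite image. Requiring \eqref{eq:T} only for finite-dimensional representations is Property (T;FD), and requiring it only for those with finite image is Property $(\tau)$. So Theorems \ref{thm:main}--\ref{thm:kernel} hold, with the same proofs, for finitely generated groups with (T;FD) when $\calG=\HS$, and with $(\tau)$ when $\calG=\calP$. This recovers \cite[Theorem 4.1]{BL}.

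\subsection{Explicit bounds}

Let $\alpha:\Gamma\to G_n$ be simple, $n\ge2$, and let $f:S\to G_{n-1}$ be obtained from it by Lemma \ref{lem:cut}. With norms taken in $M_n(\CC)$, inequality \eqref{eq:word} and Proposition \ref{prop:rigid} give
\[
\hs{f(w)-I}\le\frac{3\ell(w)}{\sqrt n},\qquad
D(f,\beta)\ge\frac{\kappa}{\sqrt2}-\frac3{\sqrt n}
\]
for all $w\in\Ker\pi$ and all homomorphisms $\beta:\Gamma\to G_{n-1}$.

The argument by columns also yields \cite[Proposition 2.4(ii)]{BL}, with the same constant. Let $\alpha$ be a transitive action on $n$ points, $\beta$ an action on $m<n$ points, and $T:\CC^m\to\CC^n$ an intertwiner. For each $x\le m$, comparing indices gives $\gamma\in\Stab_\beta(x)\setminus\Stab_\alpha(x)$. Then \eqref{eq:column} shows that $|e_x-Te_x|\ge1/\sqrt2$. Hence $\sum_{x\le m}|e_x-Te_x|^2\ge m/2$, which is the assertion of that proposition.

\subsection{Unitary solutions of permutation challenges}

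The $\calP$-stability-challenges constructed above always have solutions in unitary matrices. Indeed, a permutation representation $\alpha$ of degree $n$ fixes the constant unit vector. As in Lemma \ref{lem:cut}, some $R\in\U(n)$ with $\hs{R-I}\le3/\sqrt n$ sends this vector to $e_n$. Then $R\alpha R^{-1}$ takes values in $\U(n-1)$ and is within $6/\sqrt n$ of $\alpha$. This explains why the proof of Proposition \ref{prop:rigid} ends with two cases.

For a group with Property (T) and an infinite linear quotient, the appendix of \cite{BL} uses strong approximation and Steinberg representations to build a $\calP$-stability-challenge with no unitary solution. Our argument does not give this supplementary result. Does every infinite residually finite group with Property (T) admit such a challenge?

\end{document}
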